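# A minimal presentation for the kernel of forgetting a strand in orbifold braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure orbifold braid groups fit into an exact sequence $1\to K\to\Pi\to \mathrm{PZ}_n\to \mathrm{PZ}_{n-1}\to1$. For planar orbifolds, Flechsig described $K$ as the normal closure of an infinite set of words. For every compact orientable 2-orbifold with cone points and non-empty boundary, we find an irredundant normal generating set of $K$ and compute the relation module $K^{ab}$. The generators are indexed by arcs modulo powers of Dehn twists. Finitely many generators suffice only for two strands on a disk with one cone point. In all other cases, and for closed orbifolds with cone points and infinite fundamental group, the kernel of forgetting a strand is not finitely presented.

## 1. Introduction

Orbifold braid groups were introduced by Allcock [1] to give braid pictures for certain Artin groups. On an aspherical surface, the kernel of forgetting one strand of a pure braid is the fundamental group of a punctured surface. Flechsig [5] discovered that this fails in the presence of cone points. This article determines the structure of the kernel in that situation.

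Let $O$ be a compact connected orientable 2-orbifold whose singular points are cone points $c_1,\dots,c_N$ of orders $m_1,\dots,m_N\ge2$, with $N\ge1$. Punctures are treated as boundary components. Fix $n\geq2$ and regular points $p_1,\dots,p_n$, and put
$$\Gamma=\pi_1^{orb}(O),\qquad \Pi=\pi_1^{orb}(O\setminus\{p_1,\dots,p_{n-1}\},p_n).$$
The pure orbifold braid groups fit into an exact sequence
$$1\to K\to\Pi\to \mathrm{PZ}_n(O)\to \mathrm{PZ}_{n-1}(O)\to1. \tag{1.1}$$
We write $H=\Pi/K$ for the kernel of forgetting the last strand.

For the disk with cone points and punctures, [5, Theorem C] identifies $K$ as the normal closure of all partial conjugates of the words $(x_jz_\nu)^{m_\nu}(x_j^{-1}z_\nu^{-1})^{m_\nu}$. Roushon [12] extended (1.1) to positive genus and showed that $K\neq1$ there as well. These results leave open which relations are needed, and even whether finitely many suffice.

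We describe the relations geometrically. An *arc* is a simple path $a$ from some $p_i$, $i<n$, to some $c_\nu$, with no cone point and none of $p_1,\dots,p_{n-1}$ in its interior. Arcs are considered up to isotopy, and we put $m_a=m_\nu$. In a small disk around $a$, choose positive loops $x_a$ about $p_i$ and $z_a$ about $c_\nu$ whose product is the boundary. Then
$$r_a=(x_az_a)^{m_a}(z_ax_a)^{-m_a}\in\Pi$$
is well defined up to conjugacy. The words in [5] have this form.

Let $T_a$ be the Dehn twist about the boundary of this disk, and let $R$ be the group generated by all the $T_a^{m_a}$. Two arcs are *equivalent* if they lie in the same $R$-orbit.

### Main results

**Theorem A.** *Suppose $\partial O\ne\emptyset$. There is a set $S$ of arcs, with exactly one member in each equivalence class, such that the following hold.*

1. *$K$ is the normal closure of $\{r_a\mid a\in S\}$ in $\Pi$.*
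2. *Sending the generator of the $a$-th summand to $r_a$ gives an isomorphism of $\mathbb ZH$-modules*
$$\bigoplus_{a\in S}\mathbb ZH\big/\mathbb ZH\,(1+z_a+\dots+z_a^{m_a-1})\;\cong\;K^{ab}.$$
3. *$H_2(H;\mathbb Z)\cong K/[K,\Pi]\cong\bigoplus_{a\in S}\mathbb Z/m_a$. The $a$-th summand is generated by $r_b$ for any arc $b$ equivalent to $a$.*

By (3), any set of relators $r_b$ that normally generates $K$ must use every equivalence class. So the set in (1) is optimal. On a subgroup of finite index it gives an aspherical presentation.

**Theorem B.** *Suppose $\partial O\neq\emptyset$. Let $\Gamma_0\le\Gamma$ be torsion-free of finite index $d$, and let $H_0$ be its preimage in $H$. Then $H_0$ has a two-dimensional classifying space with finite 1-skeleton and $d(m_a-1)/m_a$ two-cells for each $a\in S$.*

**Theorem C.** *Suppose that $\partial O\neq\emptyset$ or that $\Gamma$ is infinite. The following are equivalent.*

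1. *$K$ is the normal closure of a finite set.*
2. *$H$ is finitely presented.*
3. *$n=2$ and $O$ is a disk with one cone point.*

*If $\partial O\ne\emptyset$ and these conditions fail, then $H$ is not of type $FP_2$ over any field.*

We have not proved Theorems A and B for closed orbifolds. We also do not address the question, raised in [5], of whether $\mathrm{PZ}_n(O)$ is virtually poly-free.

### Overview

Section 2 presents $H$ by a family of punctured planes that degenerates along *walls*. The difficulty is to show that each wall contributes just one relator. For this we cover the base by contractible sets (Section 3) and well-order them so that every wall is created exactly once (Sections 4 and 5). We also need that the configuration orbifold is aspherical. This is a case of a conjecture of Roushon [13], and a proof is included.

Several ideas come from earlier work. The nerve of our cover is modeled on the Deligne complex of Charney and Davis [4]. Letting a cone point move is the device behind the fibrations of Brieskorn [3] and Nakamura [10]. The local condition (L) below, and the fact that it forces contractibility, are due to Haettel [6, 7], who also records the lattice of cut-curves of Crisp and McCammond. We verify (L) using gradings of curves in the spirit of Khovanov and Seidel [9]. The Morse theory follows Bestvina [2]. The idea of using a lexicographic well-order to obtain a unique source in each component is taken from [11], although our height is different.

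## 2. Arcs and walls

Throughout, $\partial O\neq\emptyset$ or $\Gamma$ is infinite. So the interior of $O$ is $\Sigma/\Gamma$ with $\Sigma\cong\mathbb C$.

### 2.1. A family of punctured planes

Let
$$M_k=\{y\in\Sigma^k\mid \Gamma y_i\ne\Gamma y_j\text{ for }i\neq j\},\qquad X_k=M_k/\Gamma^k.$$
Then $\mathrm{PZ}_k=\pi_1^{orb}(X_k)$, and the universal cover $\widetilde X_k$ is a manifold. The group $\mathrm{PZ}_k$ is the quotient of the pure braid group of $O\setminus\{c_1,\dots,c_N\}$ by the $m_\nu$-th powers of the meridians of the divisors $y_i=c_\nu$. Meridians for $n-1$ strands lift to meridians for $n$ strands. Hence (1.1) follows from the Fadell–Neuwirth sequence.

Put $B=\widetilde X_{n-1}$, with base point $b_0$ and coordinate functions $y_i\colon B\to\Sigma$, and let
$$E=\{(b,\zeta)\in B\times\Sigma\mid \zeta\notin\Gamma y_i(b)\text{ for all }i<n\}.$$
The group $\Gamma$ acts on the second coordinate, and $E/\Gamma$ is the cover of $X_n$ corresponding to $H$. Let $Y$ be the fiber of $E\to B$ over $b_0$. Then
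$$\pi_1(Y)=\Pi^0:=\ker(\Pi\to\Gamma),\qquad \pi_1(E)=H^0:=\ker(H\to\Gamma),$$
and $K=\ker(\Pi^0\to H^0)$.

**Definition 2.1.** A *wall* is a component of the preimage in $B$ of a divisor $y_i=c_\nu$. A *lollipop* is a map to $B$ from a closed disk with a base point on its boundary. It must meet the walls only at its center, where it meets exactly one wall, transversally and positively. To *slide* a lollipop is to deform it through lollipops.

Walls are submanifolds of codimension two. Over their complement $B^\circ$, the map $E\to B$ is a fiber bundle.

A lollipop based at $b_0$ can be slid to a path followed by a small transverse disk. At the end of the path, a short segment joins $y_i$ to $c_\nu$. Carrying this segment back along the path gives an arc $a$, and the boundary of the lollipop acts as $T_a^{\pm m_a}$. Every arc arises in this way, by moving $p_i$ along it.

Since $B$ is simply connected, boundaries of lollipops generate $\pi_1(B^\circ)$. So this group acts on arcs through $R$. Two lollipops on the same wall can be slid until they share their transverse disk. Therefore *lollipops on the same wall give equivalent arcs*.

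**Lemma 2.2.** *Let $a$ be the arc of a lollipop based at $b_0$. Up to homotopy, the pullback of $E$ to the lollipop is obtained from $Y$ by attaching 2-cells along the loops*
$$\gamma z_a^j\,r_a\,z_a^{-j}\gamma^{-1},\qquad 0\le j\le m_a-2,$$
*where $\gamma\in\Pi$ runs through representatives of $\Gamma/\langle z_a\rangle$. In particular, $r_a\in K$.*

*Proof.* We drop the index $a$. Over the transverse disk, the family is trivial outside the $\Gamma$-orbit of a disk around a lift of $c_\nu$. Inside each of these disks it has the form
$$\{(s,\zeta)\mid |s|\le1,\ |\zeta|\le2,\ \zeta^m\ne s^m\}.$$
This is homotopy equivalent to the complement of $m$ concurrent lines in $\mathbb C^2$, hence to the product of a circle with a wedge of $m-1$ circles.

The fundamental group of the fiber over $s=1$ is free on $\alpha_j=z^jxz^{-j}$, $0\le j<m$. The circle factor is $\delta=\alpha_0\cdots\alpha_{m-1}=(xz)^m$, and $\alpha_0,\dots,\alpha_{m-2}$ give the wedge. So the space arises from its fiber by attaching cells along the commutators $[\delta,\alpha_j^{-1}]$, $j\le m-2$.

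Put $\delta_j=z^j\delta z^{-j}$. Then $\delta_{j+1}=\alpha_j^{-1}\delta_j\alpha_j$, so
$$z^jrz^{-j}=\delta_j\delta_{j+1}^{-1}=[\delta_j,\alpha_j^{-1}].$$
Once the cells with smaller index are attached, $\delta_j$ is homotopic to $\delta$. So these loops can replace the commutators above. ∎

The last formula also shows that $r_a$ is a commutator and that
$$r_a\cdot z_ar_az_a^{-1}\cdots z_a^{m_a-1}r_az_a^{1-m_a}=1. \tag{2.1}$$

### 2.2. Equivalences

Let $\mathbf W$ be the disjoint union of the walls. For a space $Z$ over $B$, let $\mathcal E(Z)$ be the pullback of $E\sqcup\mathbf W\to B$. A map $Z\to Z'$ over $B$ is an *equivalence* if $\mathcal E(Z)\to\mathcal E(Z')$ is a weak homotopy equivalence.

If $\Lambda$ is a family of lollipops based in $U\subseteq B$, then $U\cup\Lambda$ denotes $U$ with the disks attached at their base points. We use the following standard consequences of gluing homotopy pushouts.

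- **(F1)** Being an equivalence is preserved by attaching the same lollipops to source and target, and by passing to increasing unions. It is also preserved by sliding the attached lollipops inside the target, with their base points staying in $U$.
- **(F2)** If $U,U'$ are open and $(U\cap U')\cup\Lambda\to U'$ is an equivalence, then so is $U\cup\Lambda\to U\cup U'$.
- **(F3)** Let $L$ and the $U_\alpha$ be open. If $L\cap U'\to U'$ is an equivalence for every finite intersection $U'$ of the $U_\alpha$, then so is $L\to L\cup\bigcup U_\alpha$ (see [8, Corollary 4K.2]).

The next proposition is the core of the paper. Its proof occupies Sections 3 to 5.2, where we assume $\partial O\ne\emptyset$.

**Proposition 2.3.** *Suppose $\partial O\neq\emptyset$.*

1. *$\widetilde X_k$ is contractible for every $k$.*
2. *There is a family $\Lambda$ of lollipops based at $b_0$ such that $\{b_0\}\cup\Lambda\to B$ is an equivalence.*

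Looking at $\mathbf W$, we see that the family in (2) has exactly one lollipop on each wall.

## 3. Cutting the orbifold along arcs

### 3.1. A cover of the configuration space

Choose open rectangles $D_\nu\cong(0,1)^2$ with disjoint closures, such that $c_\nu\in D_\nu$ and all sides except $\{1\}\times[0,1]$ lie on $\partial O$. Let $h$ be the first coordinate on each $D_\nu$, and put $h=1$ elsewhere. For $0<t<1$, the arcs $h^{-1}(t)$ cut $O$ into $N$ disks, the *black pieces*, and one *white piece*. The white piece is a copy of the underlying surface $|O|$.

From now on we let each $c_\nu$ move in $D_\nu$, keeping branching of order $m_\nu$ along $y_i=c_\nu$. By isotopy extension, this multiplies $X_k$, $B$, $E$ and the walls by the contractible factor $\prod D_\nu$. We keep the same names.

A *type* is a function $f\colon\{1,\dots,k\}\to\{0,\dots,N\}$. Let $X_f\subseteq X_k$ be the open set of configurations admitting a level $t\in(0,1)$ such that:

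- $h(c_\nu)<t$ for all $\nu$;
- $y_i$ lies in the open black piece $f(i)$ if $f(i)\neq0$, and in the open white piece otherwise.

Write $f\le f'$ if $f'(i)\in\{f(i),0\}$ for all $i$. The sets $X_f$ cover $X_k$. Several of them meet exactly when their types form a chain $f_0<\dots<f_r$. The admissible levels $t_0>\dots>t_r$ of a configuration in the intersection then form a box.

By reparametrizing $h$, we can therefore deform the intersection into the subspace on which prescribed levels are admissible. This deformation comes from isotopies of $O$, so it lifts to $\mathcal E$. We fix levels in this way without further comment.

With fixed levels, the intersection is a product of configuration spaces. The factors belong to the white piece $h>t_0$, to the rectangular layers between consecutive levels, and to the black pieces $h<t_r$. Only the last contain cone points.

Forgetting the cone points makes this product a bundle over a product of ordinary configuration spaces. Its fiber is the product of the black pieces, where the $\nu$-th piece is now an orbifold with cone points of order $m_\nu$ *at the strands*. So the universal cover is a bundle over a contractible base, with fibers that are products of planes. We call these fibers *slices*. In particular, the universal cover is contractible.

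**Lemma 3.1.** *The orbifold fundamental group of $X_{f_0}\cap\dots\cap X_{f_r}$ injects into $\mathrm{PZ}_k$. Its image is the intersection of the images of the groups $\pi_1^{orb}(X_{f_j})$.*

*Proof.* By forgetting strands, it suffices to prove injectivity for one piece. For the white piece, forgetting the cone points gives a left inverse. For a piece inside $D_\nu$, lift the strands to the universal cover of $|O|$, starting in one lift of $D_\nu$. Keep only the cone point in that lift, or none in the case of a layer. This gives a left inverse on the subgroup of braids whose strands are null-homotopic in $|O|$.

For the second claim we induct on $r$. Let $g$ lie in the groups of $f_0<\dots<f_{r-1}$ and of $f_r$. Write $g$ as a product over the pieces of the shorter chain. Only its black pieces are subdivided by $t_r$.

The factor $g_\nu$ in such a piece is obtained from $g$ by forgetting strands. So $g_\nu=g^0g^+$, where $g^0$ and $g^+$ are braids in the black and white pieces at level $t_r$. Now forget the strands of $g^0$ and the cone points. This shows that $g^+$, as a braid in $|O|$, is supported in the disk $D_\nu$. Hence it comes from the layer between $t_r$ and $t_{r-1}$, as required. ∎

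Let $\{U_v\mid v\in\mathcal P\}$ be the components of the preimages of the sets $X_f$ in $\widetilde X_k$. Write $u<v$ if $U_u$ meets $U_v$ and $u$ has the smaller type. Let $\operatorname{rk}v$ be the number of white strands of $v$.

For $\sigma\subseteq\mathcal P$ put $U_\sigma=\bigcap_{v\in\sigma}U_v$. In subscripts, juxtaposition denotes union. By Lemma 3.1, every non-empty $U_\sigma$ is connected and contractible. So the nerve of the cover is homotopy equivalent to $\widetilde X_k$.

### 3.2. The neighbors of a vertex

Fix $v\in\mathcal P$, a level $t$ and a configuration in $U_v$.

A *collar system* consists of disjoint disks $C_1,\dots,C_N$ in the white piece. Each $C_\nu$ is bounded by the $\nu$-th arc of $h^{-1}(t)$ and by another arc with the same endpoints that misses the strands. Collar systems are taken up to isotopy relative to the strands. Inclusion makes them a poset $\mathcal C$.

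Now regard the $\nu$-th black piece as an orbifold with cone points at its strands. Give its interior a complete hyperbolic metric with an ideal boundary circle, and identify it conformally with the unit disk. We arrange that the level arcs run from the top point of the circle to the bottom point, and that the side $h=0$ is the right half circle.

A *cut* is a simple path from the top to the bottom that misses the cone points. By the usual bigon argument, each cut is isotopic to a unique geodesic cut, and disjoint cuts give equal or disjoint geodesics. The two endpoints are distinct, so the geodesic cannot fold at a cone point of order two.

A *core* is a component, in the universal cover $\mathbb H^2$, of the preimage of the closed right side of a geodesic cut. Cores are convex. Reverse inclusion makes them a poset $\mathcal V_\nu$.

**Lemma 3.2.** *The set $\mathcal P$ is a poset whose order complex is the nerve of the cover. Moreover,*
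$$\mathcal P_{\le v}\cong\mathcal C^{op},\qquad \mathcal P_{\ge v}\cong\textstyle\prod_\nu\mathcal V_\nu .$$
*If a chain $\sigma\ni v$ has greatest element $(V_\nu)_\nu$, then a slice of $U_\sigma$ is, up to isotopy, the subset $\prod V_\nu$ of a slice of $U_v$.*

*Proof.* Consider a surface with boundary and a system of disjoint properly embedded arcs in it. In the universal cover of its configuration space, take the configurations that miss the arcs. Carrying the arcs back to the base configuration identifies the components of this set with isotopy classes, relative to that configuration, of systems isotopic to the given one. Surjectivity is isotopy extension. Injectivity holds because a homeomorphism that fixes the arcs and is isotopic to the identity relative to the boundary is also isotopic to it relative to the arcs.

Apply this in each piece of $v$ to the level arcs of a chain of types through the type of $v$. In a black piece, $c_\nu$ must in addition lie to the right of the last cut. Over each of the contractible components just described, this selects one component of the preimage of that side.

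Hence the simplices containing $v$ correspond to pairs consisting of a chain in $\mathcal C$ and a chain in $\prod\mathcal V_\nu$. In particular, any $u<v<u'$ span a simplex, and so does every chain. ∎

**Lemma 3.3.** *For every $v$, the following condition holds in $\mathcal P_{\ge v}$, and its dual holds in $\mathcal P_{\le v}$.*

> **(L)** *Two elements with an upper bound have a least upper bound. Three elements that are pairwise bounded above have an upper bound.*

*Moreover, the join of two cores contains the same cone points as their intersection.*

*Proof.* We use twice the following remark. If three connected open sets share a point, then every loop in their union is homotopic to a product of loops, each lying in the union of two of them.

*Collars.* Give the white piece a complete hyperbolic metric with cusps at the strands and ideal boundary along its boundary. Represent collars by open disks bounded by geodesics. Given two or three collar systems, let $\widehat C_\nu$ be the union of their $\nu$-th collars.

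If the systems have an upper bound, then the $\widehat C_\nu$ are disjoint and every loop in $\widehat C_\nu$ is null-homotopic in the white piece. Conversely, suppose these two conditions hold. Filling in the disks enclosed by each $\widehat C_\nu$ gives a collar system, and this system is contained in every upper bound. Both conditions can be tested on pairs, so $\mathcal C$ satisfies (L).

*Joins of cores.* Call an inclusion-minimal core an *end*. It is a half-plane facing a lift of the right half circle. Every core is the closed convex hull of its ends. So cores have an upper bound exactly when they share an end.

Suppose that $V_1$ and $V_2$, with cuts $\ell_1$ and $\ell_2$, share an end. The convex set $V_1\cap V_2$ is connected. It therefore covers that component $Z_{12}$ of the intersection of the two right sides which contains the right half circle. This component is a disk bounded by a piecewise geodesic cut. Straightening that cut gives a core with the same ends and cone points as $V_1\cap V_2$. This core is the join.

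*An angle estimate.* Orient cuts downwards. Let $\theta_j$ be the continuous argument of the tangent vector of $\ell_j$ in the unit disk, with initial value $-\pi/2$. We claim that at every corner $q$ of $Z_{12}$,
$$|\theta_1(q)-\theta_2(q)|<\pi. \tag{3.1}$$

Choose a simple path $\gamma$ from $q$ to the point $1$ through the interior of $Z_{12}$, transverse to both cuts at $q$. Consider the quarter circle from $1$ to the top, followed by $\ell_j$ up to $q$, followed by $\gamma$. This is a positively oriented simple closed curve. At $q$ it turns left by an angle $\epsilon_j\in(0,\pi)$.

Its total turning is $2\pi$, and all contributions other than $\theta_j(q)+\epsilon_j$ are independent of $j$. So $\theta_1(q)+\epsilon_1=\theta_2(q)+\epsilon_2$, which proves (3.1).

*Three cores have a common point.* Let $V_1,V_2,V_3$ pairwise share ends, and suppose their intersection is empty. Choose a point in each pairwise intersection. The three points span a triangle with one side in each $V_j$. By Sperner's lemma, the cores do not cover this triangle. So the complement of their union has a bounded component $\Delta$.

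The complementary components of a core are half-planes. Hence $\Delta$ is an intersection of three half-planes, that is, a geodesic triangle with one side on each $\partial V_j$. Its vertices project to corners of the disks $Z_{ij}$.

Orient $\partial\Delta$ clockwise, which agrees with the orientation of all three cuts, and project it to the unit disk. By (3.1), the turning angle at each vertex equals the corresponding difference $\theta_j-\theta_i$. These differences cancel the turning along the sides, so the total turning is zero.

On the other hand, the projection is holomorphic. By the argument principle, the total turning is $-2\pi(1+b)$, where $b\ge0$ counts the zeros of its derivative in $\Delta$. This is a contradiction.

*Three cores have a common end.* Let $q$ be the projection of a common point. It lies in each $Z_{ij}$. So every loop in the union of two of the open left sides has winding number zero about $q$. By the initial remark, the same holds for loops in the union of all three.

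Hence the component of $q$ in the intersection of the three right sides is not compact, and so it reaches the right half circle. Lifting a path in this component gives a common end. Thus each $\mathcal V_\nu$ satisfies (L), and so does their product. ∎

## 4. A well-ordering of the cover

This section uses only three facts: $\mathcal P$ has a bounded strictly increasing rank function, its order complex is simply connected, and Lemma 3.3 holds. The first lemma is a combinatorial form of Haettel's local-to-global theorem [6, 7].

**Lemma 4.1.** *Let $\mathcal B_0$ be a single vertex. Obtain $\mathcal B_1,\mathcal B_2,\dots$ by taking upward and downward closures alternately, starting with either. If $\mathcal B_{j+1}$ is the downward closure of $\mathcal B_j$, then above each element of $\mathcal B_{j+1}$ there is a least element of $\mathcal B_j$. The dual statement also holds. Moreover, $\mathcal P$ is contractible.*

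*Proof.* Call a strictly increasing map of posets $p\colon\mathcal B\to\mathcal P$ an *upper chart* if, for every $b\in\mathcal B$:

- $p$ maps $\mathcal B_{\ge b}$ isomorphically onto $\mathcal P_{\ge p(b)}$;
- $p$ maps $\mathcal B_{\le b}$ isomorphically onto a subposet of $\mathcal P_{\le p(b)}$ that is closed under those meets of pairs which exist.

Lower charts are defined dually. The inclusion of $\mathcal P_{\ge o}$ is an upper chart for any vertex $o$.

Given an upper chart, let $\mathcal B'$ be the set of pairs $(v,C)$, where $v\in\mathcal P$ and $C$ is a component of $p^{-1}(\mathcal P_{\ge v})$. Put $(v,C)\le(v',C')$ if $v\le v'$ and $C'\subseteq C$.

Let $c$ be minimal in $C$, and let $c\le b\ge b'$ in $C$. Then $p(c)$ and $p(b')$ have the lower bound $v$. So their meet exists, and it lifts to an element of $C$ below both $c$ and $b'$. This element must be $c$, so $c\le b'$. It follows that $C=\mathcal B_{\ge c}$.

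Consequently $b\mapsto(p(b),\mathcal B_{\ge b})$ embeds $\mathcal B$ in $\mathcal B'$, and $c$ is the least element of $\mathcal B$ above $(v,C)$. In particular, $\mathcal B$ is a deformation retract of $\mathcal B'$.

The elements of $\mathcal B'$ below $(v,C)$ correspond to $\mathcal P_{\le v}$. Those above it correspond to the elements $v'\ge v$ that have a common upper bound with $p(c)$. By (L), this last set is closed under existing joins. So $\mathcal B'$ is a lower chart.

Iterate this construction and its dual. The union is a contractible poset whose map to $\mathcal P$ is an isomorphism on the upper and lower set of every element. This map is therefore a covering, and hence an isomorphism. The successive charts are then the sets $\mathcal B_j$. The other starting direction is dual. ∎

This proves Proposition 2.3(1). It also shows that any two elements with an upper bound have a join, and dually.

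**Lemma 4.2.** *Let $o\in\mathcal P$ be maximal. There is a well-ordering $\prec$ of $\mathcal P$, beginning with $o$, in which every $v\ne o$ satisfies one of the following.*

- *(a) The poset $\{u<v\mid u\prec v\}$ is non-empty and contractible.*
- *(b) This poset is empty, and there are $v<\mu\le\rho$ with $\{u>v\mid u\prec v\}=(v,\rho]\cup\mathcal P_{\ge\mu}$.*

*Proof.* A *zigzag* to $v$ is a sequence $o=v_0\ge v_1\le v_2\ge\cdots v_j=v$. Its *weight* is $(j,d_1,\dots,d_j)$, where $d_i=|\operatorname{rk}v_i-\operatorname{rk}v_{i-1}|$. Weights are well-ordered lexicographically. Let $\prec$ be a well-ordering that refines the ordering of vertices by the least weight of a zigzag. Let $\mathcal B_j$ be the set of endpoints of zigzags of length $j$.

*Normal zigzags.* Let $j$ be minimal with $v\in\mathcal B_j$. Put $\mathcal A_j(v)=\{v\}$. Let $\mathcal A_{i-1}(v)$ be the upward closure of $\mathcal A_i(v)$ for odd $i$, and its downward closure for even $i$.

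By Lemma 4.1, among the elements of $\mathcal A_i(v)$ that may follow a given $v_{i-1}\in\mathcal A_{i-1}(v)$ there is a *nearest* one. It is the greatest for odd $i$ and the least for even $i$. So the zigzag of least weight is unique, and it takes the nearest element at every step. We call it *normal*, denote it by $(v_i)$, and put $\rho=v_{j-1}$.

Suppose first that $j$ is odd, so that $\mathcal B_{j-1}$ is closed upwards. Any $u<v$ then has the same length $j$, and there are two possibilities:

(∗) Either $(v_0,\dots,v_{j-1},u)$ is normal and $u\succ v$, or the normal zigzag of $u$ leaves it at a step $i<j$ with smaller $d_i$, and $u\prec v$.

*Upper neighbors.* Let $\mu$ be the least element of $\mathcal B_{j-1}$ above $v$, so that $v<\mu\le\rho$. The upper neighbors of smaller length form $\mathcal P_{\geq\mu}$. If $u>v$ has length $j$ and $u\prec v$, then (∗) applied to the pair $v<u$ gives $u\le\rho$. Conversely, every $u\in(v,\rho]$ has a zigzag of smaller weight than $v$. So the earlier upper neighbors are as in (b).

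*Lower neighbors.* If $j=1$, no lower neighbor is earlier. For $j\geq3$ we claim that the earlier ones form
$$\mathcal L=\{u<v\mid v_{j-2}\vee u<\rho\}.$$
Elements of $\mathcal L$ are clearly earlier.

Suppose instead that $v_{j-2}\vee u=\rho$, so that $v_{j-1}$ is the nearest choice for $u$. We show by downward induction that each $v_i$ is the nearest choice for $u$. Let $i\le j-2$. By duality we may assume $v_{i-1}\le v_i\ge v_{i+1}$.

Let $w\le v_i$ be the nearest choice for $u$. Then $w\ge w'$ for some $w'\in\mathcal A_{i+1}(u)$, and $w'\le v_{i+1}$ by induction. The set $\mathcal A_{i+1}(v)$ is closed downwards, so it contains $w'$. Thus $w\in\mathcal A_i(v)$, which forces $w=v_i$. By (∗), the claim follows.

Now let $\mathcal L'$ be the set of $w\in[v_{j-2},\rho)$ that have a common lower bound with $v$. Since $v_{j-2}\vee v=\rho$, we have order-preserving maps
$$\mathcal L\to\mathcal L',\ u\mapsto v_{j-2}\vee u,\qquad \mathcal L'\to\mathcal L,\ w\mapsto w\wedge v.$$
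Their composites are comparable with the identity maps, so they are homotopy equivalences. By the dual of (L) in $\mathcal P_{\le\rho}$, the poset $\mathcal L'$ is closed under meets. So it is empty or has a least element. Hence (a) or (b) holds.

*Even length.* If $j$ is even, dualize the description of upper neighbors. The earlier lower neighbors form $[\rho,v)\cup\mathcal P_{\le\mu}$, with $\rho\le\mu<v$. The map $u\mapsto u\wedge\mu$ deforms this poset into the cone $\mathcal P_{\le\mu}$. So (a) holds. ∎

## 5. The kernel $K$

We now take $k=n-1$, so that the sets $U_v$ cover $B$. By isotopy extension, $\mathcal E(U_\sigma)$ is a fiber bundle over the contractible base of $U_\sigma$. So the inclusion of a slice in $U_\sigma$ is an equivalence.

Two chains $\sigma\subseteq\sigma'$ with the same greatest element have a common slice. Hence $U_{\sigma'}\to U_\sigma$ is an equivalence. An open cover presents its union as the homotopy colimit of the finite intersections, so we obtain:

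- **(F4)** Let $\mathcal S$ be a non-empty contractible subposet whose elements are less than $\max\sigma$ and comparable with all elements of $\sigma$. Then $\bigcup_{u\in\mathcal S}U_{\sigma u}\to U_\sigma$ is an equivalence.

### 5.1. The local step

Fix $v<\rho$, and fix the hyperbolic structures of Section 3.2 for $v$. For $u\in[v,\rho]$, denote the corresponding cores by $V_\nu(u)$. They all contain $V_\nu(\rho)$.

Let $e$ be a cone point in $V_\nu(v)\setminus V_\nu(\rho)$. By the last statement of Lemma 3.3, the elements $u\in[v,\rho]$ with $e\in V_\nu(u)$ form an interval $[v,u(e)]$.

Let $\sigma\subseteq[v,\rho]$ be a chain containing $v$, with greatest element $u\le u(e)$. In a slice $\prod V_\nu(u)$ of $U_\sigma$, define a lollipop $\lambda_e$ as follows. Its $\nu$-th coordinate follows the shortest geodesic from $V_\nu(\rho)$ to $e$, passing any cone points on the way to the left. Its other coordinates are constant regular points of the cores of $\rho$.

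By convexity, $\lambda_e$ stays in the slice. It is based in $U_{\sigma\rho}$. It is well defined up to sliding, since the base of the bundle $U_{\sigma\rho}$ is connected. The geodesic does not depend on $u$. So a lollipop $\lambda_e$ for a longer chain also serves as $\lambda_e$ for $\sigma$.

**Lemma 5.1.** *Let $\sigma\subseteq[v,\rho]$ be a chain containing $v$, with greatest element $u<\rho$. Put $Q_\sigma=\bigcup_{u<u'\le\rho}U_{\sigma u'}$. The following maps are equivalences:*

1. *$U_{\sigma\rho}\cup\{\lambda_e\mid u(e)\ge u\}\to U_\sigma$;*
2. *$Q_\sigma\cup\{\lambda_e\mid u(e)=u\}\to U_\sigma$.*

*Proof.* (1) We may work in slices. The inclusion of the wedge $\bigvee V_\nu(u)$ in $\prod V_\nu(u)$, at a regular base point, is an equivalence. For $\mathbf W$ this is clear. For $E$, split the fiber according to the piece of $O$ containing the last strand. The part over the $\nu$-th black piece depends only on the $\nu$-th coordinate, and the remaining part is constant. The other coordinates range over contractible spaces, which gives the assertion. The same holds for $\rho$, so we can treat one factor at a time.

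Consider a complementary half-plane of $V_\nu(\rho)$. Its boundary line ends in the domain of discontinuity. So only finitely many of its cone points lie within a given distance of $V_\nu(\rho)$.

Exhaust $V_\nu(u)$ by metric neighborhoods of $V_\nu(\rho)$. Away from cone points $\mathcal E$ is a bundle, so nothing changes until the neighborhood passes a cone point $e$. At that moment, attach a short radial lollipop at $e$. Then slide its base point back to $V_\nu(\rho)$ along the geodesic, inside the part already built. The result is $\lambda_e$.

(2) We induct on $\operatorname{rk}\rho-\operatorname{rk}u$. Build $Q_\sigma$ from $U_{\sigma\rho}$ by adding the sets $U_{\sigma u'}$ in a well-ordering of decreasing rank. The set $U_{\sigma u'}$ meets the earlier part in $Q_{\sigma u'}$. By induction and (F2), adding it amounts to attaching the $\lambda_e$ with $u(e)=u'$. Hence
$$U_{\sigma\rho}\cup\{\lambda_e\mid u(e)>u\}\to Q_\sigma$$
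is an equivalence. Attach the remaining lollipops to both sides and compare with (1). ∎

### 5.2. Proof of Proposition 2.3(2)

Choose $o$ with all strands white, and take $b_0\in U_o$. The set $U_o$ is contractible and meets no wall, so $\{b_0\}\to U_o$ is an equivalence. Well-order $\mathcal P$ as in Lemma 4.2, and put $U_{\prec v}=\bigcup_{u\prec v}U_u$. This set is connected for $v\neq o$.

We claim that for each $v\neq o$ there is a family $\Lambda_v$ of lollipops such that
$$(U_v\cap U_{\prec v})\cup\Lambda_v\to U_v$$
is an equivalence.

*Case (a).* Let $L$ be the union of the $U_{vu}$ over the earlier lower neighbors $u$. By (F4), $L\to U_v$ is an equivalence. For the same reason, so is $L\cap U_{v\tau}\to U_{v\tau}$ for every chain $\tau$ of upper neighbors. By (F3), $L\to U_v\cap U_{\prec v}$ is an equivalence. So we can take $\Lambda_v=\emptyset$.

*Case (b).* Let $Q$ be the union of the $U_{vu}$ over $u\in(v,\rho]$. Let $\tau$ be a non-empty chain in $\mathcal P_{\ge\mu}\setminus(v,\rho]$. The elements of $(v,\rho]$ comparable with all of $\tau$ form the interval $(v,\rho\wedge\min\tau]$. This interval contains $\mu$ and has a greatest element.

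By (F4) and (F3), $Q\to U_v\cap U_{\prec v}$ is an equivalence. Lemma 5.1(2), with $\sigma=\{v\}$, now provides $\Lambda_v$. This proves the claim.

By (F2), the map $U_{\prec v}\cup\Lambda_v\to U_{\prec v}\cup U_v$ is an equivalence. Slide the base points of $\Lambda_v$ to $b_0$ inside $U_{\prec v}\cap B^\circ$. By (F1) and transfinite induction, $\Lambda=\bigcup_v\Lambda_v$ has the required property. ∎

### 5.3. Proofs of the main results

*Proof of Theorem A.* Take $\Lambda$ from Proposition 2.3, and let $S$ be the family of its arcs. There is one lollipop on each wall, so by Section 2.1 every arc is equivalent to a member of $S$.

By Lemma 2.2, $E$ is homotopy equivalent to $Y$ with 2-cells attached along the loops
$$\gamma z_a^jr_az_a^{-j}\gamma^{-1},\qquad a\in S,\quad \gamma\in\Gamma/\langle z_a\rangle,\quad 0\le j\le m_a-2. \tag{5.1}$$
This proves (1).

The universal cover $\widetilde E$ is $\widetilde X_n$, which is contractible. Let $\widetilde Y$ be the preimage of $Y$ in it. Then
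$$K^{ab}=H_1(\widetilde Y)\cong H_2(\widetilde E,\widetilde Y)$$
is a free $\mathbb ZH^0$-module on the loops (5.1). By (2.1), the map in (2) is well defined. Its source is a free $\mathbb ZH^0$-module on the corresponding elements $\gamma z_a^j$, so the map is an isomorphism.

Taking coinvariants gives $K/[K,\Pi]\cong\bigoplus_{a\in S}\mathbb Z/m_a$. The group $\Pi$ is a free product of cyclic groups, so $H_2(\Pi;\mathbb Z)=0$. Also $K\subseteq[\Pi,\Pi]$ by (1). The five-term exact sequence therefore gives a natural isomorphism $H_2(H;\mathbb Z)\cong K/[K,\Pi]$.

Place $p_n$ near $\partial O$, so that $R$ acts on $\Pi$. Each $T_b^{m_b}$ acts as conjugation by a braid that is trivial in $\mathrm{PZ}_n$. So $R$ acts trivially on $H$, and by naturality on $K/[K,\Pi]$. Equivalent arcs therefore give the same element of this group. This proves (3). It also shows that distinct members of $S$ are inequivalent. ∎

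*Proof of Theorem B.* The map from the pullback of $E$ over $\{b_0\}\cup\Lambda$ to $E$ is a $\Gamma$-equivariant weak equivalence, and $\Gamma_0$ acts freely on both spaces. So $E/\Gamma_0$ is a classifying space for $H_0$, obtained up to homotopy from $Y/\Gamma_0$ by attaching 2-cells. The surface $Y/\Gamma_0$ is homotopy equivalent to a finite graph. For each $a\in S$, the group $\Gamma_0$ has $d/m_a$ orbits on $\Gamma/\langle z_a\rangle$, and each orbit contributes $m_a-1$ cells. ∎

*Proof of Theorem C.* Conditions (1) and (2) are equivalent because $\Pi$ is finitely presented. In case (3) there is only one arc, so (1) follows from Theorem A. Assume now that (3) fails.

*Non-empty boundary.* We show that there are infinitely many walls. If $\Gamma$ is infinite, the map $y_1\colon B\to\Sigma$ is onto, where the cone points are again held fixed. Each wall over $y_1=c_1$ maps to a single point of an infinite orbit, so there are infinitely many such walls.

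If $\Gamma$ is finite, then $O$ is a disk with one cone point and $n\ge3$. As in Section 3.1, the walls correspond to the cone points in the universal cover of a disk with $n-1\ge2$ cone points. There are infinitely many of these.

So $S$ is infinite, and Theorem A(3) excludes (1). By Theorem B, the second homology of $H_0$ over any field is infinite-dimensional. Hence $H$ is not of type $FP_2$ over that field.

*Closed orbifolds.* The group $A=H_1(Y)$ is free abelian on the loops $[q]$ around the punctures $q$. The winding numbers of the functions $\zeta-\gamma y_i(b)$ on $E$ show that $K\subseteq[\Pi^0,\Pi^0]$. Passing to the next quotient of the lower central series gives a homomorphism $K\to\bigwedge^2A$. It is equivariant for $\Pi$, which acts on the target through $\Gamma$.

If (1) held, the image would be a finitely generated $\mathbb Z\Gamma$-module. It would then involve only finitely many $\Gamma$-orbits of pairs of punctures.

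Fix a lift $p$ of $p_1$. For an arc $a$ from $p_1$ to $c_1$, let $s\in\Gamma$ generate the stabilizer of the endpoint of the lift of $a$ starting at $p$. By the proof of Lemma 2.2, a conjugate of $r_a\in K$ maps to
$$\pm\sum_{j=1}^{m_1-1}[s^jp]\wedge[p].$$
Moving $a$ by pure braids, we obtain every lift of $c_1$ as endpoint. So infinitely many elements $s$ occur. The orbit of the pair $\{p,sp\}$ determines $s^{\pm1}$, which gives a contradiction. ∎

### Two special cases

For $n=2$ we have $B=\Sigma$. If $\partial O\neq\emptyset$, the minimal set of relators is therefore indexed by the cone points of $\Sigma$. For the disk with one cone point, this recovers the single relator found in [5].

For that disk and arbitrary $n$, the space $M_n$ is the complement of the reflection arrangement of $G(m,m,n)$, and we can take $\Gamma_0=1$. So for $n\ge3$, the kernel of forgetting a coordinate in the pure braid group of $G(m,m,n)$ is finitely generated and two-dimensional, but not of type $FP_2$. For $m=2$ these are the pure Artin groups of type $D_n$.

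## References

1. D. Allcock, *Braid pictures for Artin groups*, Trans. Amer. Math. Soc. 354 (2002), 3455–3474.
2. M. Bestvina, *Non-positively curved aspects of Artin groups of finite type*, Geom. Topol. 3 (1999), 269–302.
3. E. Brieskorn, *Sur les groupes de tresses*, Séminaire Bourbaki, exposé 401, Lecture Notes in Math. 317, Springer, 1973.
4. R. Charney and M. Davis, *The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups*, J. Amer. Math. Soc. 8 (1995), 597–627.
5. J. Flechsig, *Braid groups and mapping class groups for 2-orbifolds*, arXiv:2305.04273.
6. T. Haettel, *Lattices, injective metrics and the $K(\pi,1)$ conjecture*, arXiv:2109.07891.
7. T. Haettel, *A link condition for simplicial complexes, and CUB spaces*, arXiv:2211.07857.
8. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
9. M. Khovanov and P. Seidel, *Quivers, Floer cohomology, and braid group actions*, J. Amer. Math. Soc. 15 (2002), 203–271.
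10. T. Nakamura, *A note on the $K(\pi,1)$ property of the orbit space of the unitary reflection group $G(m,l,n)$*, Sci. Papers College Arts Sci. Univ. Tokyo 33 (1983), 1–6.
11. OpenAI, *Harmonic heights and the Artin $K(\pi,1)$ conjecture*, preprint, 2026, github.com/openai/math.
12. S. K. Roushon, *A four-term exact sequence of surface orbifold pure braid groups*, arXiv:2309.12155.
13. S. K. Roushon, *On aspherical configuration Lie groupoids*, arXiv:2309.12198.
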